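\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pv}{\mathrm{p.v.}\!}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{On the characteristic polynomial of the moduli in the Mittag-Leffler ensemble: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_n(x)=\prod_{j=1}^n(|z_j|-x)$, where $z_1,\dots,z_n$ form the Mittag-Leffler ensemble with parameters $b>0$ and $\alpha>-1$. Byun and Charlier determined the joint moment generating function of the real and imaginary parts of $\ln p_n(r)$, for $r$ in the bulk, up to and including the constant term. We give a short and elementary proof of their theorem. The generating function is a product of $n$ one-dimensional integrals, and a single Gaussian approximation describes all but a bounded number of them. The same argument covers every real root exponent $a>-1$, and gives the error term $\bigO(n^{-1/2}+n^{-1/(2b)})$ that Byun and Charlier predicted from numerics.
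\end{abstract}

\section{Introduction and statement of results}

Fix $b>0$ and $\alpha>-1$. The Mittag-Leffler ensemble consists of $n$ points of $\mathbb{C}$ with law
\begin{equation}\label{ensemble}
\frac{1}{n!Z_n}\prod_{1\le j<k\le n}|z_k-z_j|^2\prod_{j=1}^n|z_j|^{2\alpha}e^{-n|z_j|^{2b}}d^2z_j ,
\end{equation}
where $Z_n$ makes the total mass $1$. It describes the eigenvalues of a random normal matrix, and $(b,\alpha)=(1,0)$ is the Ginibre case. For large $n$, the moduli $|z_j|$ are distributed according to $d\mu(y)=2b^2y^{2b-1}dy$ on $[0,r_*]$, where $r_*:=b^{-\frac1{2b}}$.

\medskip Let $p_n(x)=\prod_{j=1}^n(|z_j|-x)$ and $\ln p_n(r):=\ln|p_n(r)|+\pi i\,\#\{j:|z_j|<r\}$. For $r\in(0,r_*)$, $u\in\R$ and $a>-1$, we are interested in
\begin{equation}\label{def En}
\mathcal{E}_n:=\E\Big[e^{\frac u\pi\mathrm{Im}\ln p_n(r)}e^{a\,\mathrm{Re}\ln p_n(r)}\Big]=\E\prod_{j=1}^nW(|z_j|-r),\qquad
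W(t):=|t|^a\begin{cases}e^u,&t<0,\\ 1,&t\ge0.\end{cases}
\end{equation}
This is a ratio of determinants, in which the weight of the numerator has a root and a jump along the circle $|z|=r$.

\medskip Let us review what is known. For $a=0$, $\mathcal{E}_n$ generates the moments of the number of points in a disk. Fenzl and Lambert \cite{FL} reached the constant term for the Ginibre ensemble, using Kostlan's description of the moduli \cite{Kostlan} and an Edgeworth expansion for gamma variables. Charlier \cite{Charlier} treated all $b$ and $\alpha$, and also found the term of order $n^{-1/2}$.

Circular roots were introduced by Byun and Charlier \cite{BC}, who obtained the asymptotics of $\mathcal{E}_n$ for $a\in\mathbb{N}=\{0,1,\dots\}$. They expand $|x-r|^a$ by the binomial formula, divide the indices $j$ into six ranges, and use Temme's uniform asymptotics of the incomplete gamma function. In the critical range the first $a$ orders cancel. They therefore need expansions to all orders, from which associated Hermite polynomials are extracted by combinatorial identities.

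The closest later work is that of Noda \cite{Noda}. He treats $a>-1$ and a class of smooth radial potentials, with error $\bigO((\ln n)^3n^{-1/12})$, and shows that the coefficients involve parabolic cylinder functions. His proof combines Laplace's method, used for radial partition functions in \cite{BKS}, with the division into global and local parts from \cite{BC}. His assumptions exclude \eqref{ensemble} when $b\ne1$, although he observes that his formula reproduces that of \cite{BC} for every $b$.

\medskip The asymptotics depend on one special function. With $\varphi(y)=e^{-y^2/2}/\sqrt{2\pi}$, let
\begin{equation}\label{def g}
g(t):=\int_\R W(t+y)\varphi(y)\,dy>0,\qquad L(t):=\ln\frac{g(t)}{W(t)}\quad(t\neq0).
\end{equation}
The function $g$ is the combination of parabolic cylinder functions called $\mathcal{H}_{a,u}$ in \cite{Noda}. We will only use the integral \eqref{def g}.

\begin{theorem}\label{thm:main}
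Fix $b>0$, $\alpha>-1$, $r\in(0,r_*)$, $u\in\R$ and $a>-1$. As $n\to+\infty$,
\begin{equation}\label{main}
\mathcal{E}_n=\exp\Big(C_1n+C_2\sqrt n+C_3+\bigO\big(n^{-\frac12}+n^{-\frac1{2b}}\big)\Big),
\end{equation}
where
\begin{align*}
C_1&=\int_0^{r_*}\ln W(y-r)\,d\mu(y),\qquad\qquad C_2=br^b\int_\R L(t)\,dt,\\
C_3&=\frac{2+a-2b+4\alpha}{4}\Big(a\ln\Big(\frac{r_*}{r}-1\Big)-u\Big)+\frac{a(1-a)\,r_*}{4(r_*-r)}-\frac b6\int_\R\frac{g'''(t)}{g(t)}\,dt .
\end{align*}
\end{theorem}

We now recall how the constants are written in \cite{BC}. Let $\He_k$ be the monic Hermite polynomials for the weight $\varphi$, and $\He^{(1)}_k$ the first associated Hermite polynomials. The polynomials $p_{0,k}(x)=i^{-k}\He_k(ix)$ and $q_{0,k}(x)=i^{1-k}\He^{(1)}_{k-1}(ix)$ are the solutions of
\begin{equation}\label{recurrence}
f_{k+1}=xf_k+kf_{k-1}\quad(k\ge1)\qquad\text{with}\qquad p_{0,0}=1,\quad p_{0,1}=x,\quad q_{0,0}=0,\quad q_{0,1}=1 .
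\end{equation}
For $a\in\mathbb{N}$, set
\begin{equation}\label{def p1}
p_{1,a}:=-a\big(\tfrac12+b\big)p_{0,a+1}+b(3a-1)\,[a\,p_{0,a-1}]-\tfrac{5b}{3}\,[a(a-1)(a-2)\,p_{0,a-3}],
\end{equation}
and define $q_{1,a}$ by the same formula with $q$ in place of $p$. For $p$, a bracket containing a negative index is $0$. For $q$, the first bracket is $1$ when $a=0$, and the second is $x^2-1$, $-x$, $2$ when $a=0,1,2$ respectively. Finally, for $m=0,1$,
\begin{equation}\label{def Gm}
\mathcal{G}_m(y):=p_{m,a}(-\sqrt2y)\Big((-1)^a+\frac{e^u-(-1)^a}{2}\,\mathrm{erfc}(y)\Big)+q_{m,a}(-\sqrt2y)\big(e^u-(-1)^a\big)\frac{e^{-y^2}}{\sqrt{2\pi}} .
\end{equation}

\begin{corollary}\label{cor:BC}
If $a\in\mathbb{N}$, then $\mathcal{G}_0>0$ on $\R$, and \eqref{main} holds with
\begin{align*}
C_1&=\int_0^r\big(u+a\ln(r-y)\big)d\mu(y)+\int_r^{r_*}a\ln(y-r)\,d\mu(y),\\
C_2&=\sqrt2\,br^b\int_\R\Big(\ln\mathcal{G}_0(y)-a\ln(\sqrt2|y|)-u\chi_{(-\infty,0)}(y)\Big)dy,\\
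C_3&=-\Big(\frac12+\alpha\Big)u+\frac{a(1-a)}{4(1-r/r_*)}+\frac a4(2+a-2b+4\alpha)\ln\Big(\frac{r_*}{r}-1\Big)\\
&\quad+\int_\R\bigg\{\frac{\mathcal{G}_1(y)}{\sqrt2\,\mathcal{G}_0(y)}+4by\Big(\ln\mathcal{G}_0(y)-u\chi_{(-\infty,0)}(y)\Big)\\
&\hspace{2.2cm}-\frac a2y\Big(1+2b+8b\ln(\sqrt2|y|)\Big)+\frac{(2ab-a^2)y}{4(1+y^2)}\bigg\}dy,
\end{align*}
where $\chi_A$ is the indicator function of $A$.
\end{corollary}

\begin{remark}
Since $r/r_*=(br^{2b})^{\frac1{2b}}$, Corollary \ref{cor:BC} is \cite[Theorem 1.1]{BC}, with the term $(\ln n)^{5/8}n^{-1/8}$ in the error replaced by $n^{-1/2}$. This is the error predicted in \cite[Remark 1.2]{BC}. We use no result of \cite{BC} or \cite{Noda}. Apart from calculus, the proof relies on Andr\'eief's identity and on the expansion \cite[eq.\ 5.11.13]{NIST}
\begin{equation}\label{gamma ratio}
\frac{\Gamma(s+\kappa)}{\Gamma(s)}=s^\kappa\Big(1+\frac{\kappa(\kappa-1)}{2s}+\bigO(s^{-2})\Big),\qquad s\to+\infty,\quad\kappa\text{ fixed}.
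\end{equation}
\end{remark}

\subsection*{Outline of the proof of Theorem \ref{thm:main}.}

As in the works above, we start from $\ln\mathcal{E}_n=\sum_{j=1}^n\ln\E\,W(R_j-r)$, where $R_j$ is a power of a gamma variable. The proof then rests on three observations.
\begin{itemize}
\item The function $W$ is homogeneous. An affine normalization of $R_j$ therefore leaves $W$ unchanged, up to a constant factor and a translation by some $t\in\R$. We only have to expand the density of the normalized variable, which depends on neither $n$ nor $r$. One Edgeworth correction suffices, whatever the value of $a$.
\item The remainder in this expansion has zero mass and almost zero mean, so its relative contribution decays as $|t|$ grows. The errors can thus be summed over the critical and the non-critical indices together. This is the step that removes the matching of global and local expansions.
\item The resulting approximation is a smooth function of $j$, also where $t$ changes sign. One application of the midpoint rule turns the sum into an integral.
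\end{itemize}
The Hermite polynomials play no part in the analysis. They appear at the end, because for $a\in\mathbb{N}$ the function $g$ is a combination of truncated Gaussian moments.

\paragraph{Outline of the paper.} Section \ref{sec:prelim} contains the product formula and the properties of $g$. The uniform approximation of the factors is proved in Section \ref{sec:uniform} and summed in Section \ref{sec:sum}. Theorem \ref{thm:main} and Corollary \ref{cor:BC} are deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

The positive constants $c,C$, and those implied by $\bigO$ and $\asymp$, depend only on $a,b,\alpha,r,u$. We write
\[
\kappa:=\frac1{2b},\qquad \eta_n:=n^{-\frac12}+n^{-\kappa},\qquad\br t:=1+|t|,\qquad K:=a+7,
\]
and $\pv\int:=\lim_{T\to+\infty}\int_{-T}^T$. Note that $W(\lambda t)=\lambda^aW(t)$ for $\lambda>0$. The first lemma is standard and goes back to Kostlan \cite{Kostlan}.

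\begin{lemma}\label{lem:product}
Let $R_j$ have density proportional to $v^{2j+2\alpha-1}e^{-nv^{2b}}$ on $(0,+\infty)$. Then
\[
\mathcal{E}_n=\prod_{j=1}^n\E\,W(R_j-r).
\]
\end{lemma}
\begin{proof}
For a radial weight $w$, Andr\'eief's identity gives
\[
\frac1{n!}\int_{\mathbb{C}^n}\prod_{j<k}|z_k-z_j|^2\prod_{j=1}^nw(|z_j|)\,d^2z_j=\det\Big(\int_{\mathbb{C}}z^{j-1}\bar z^{k-1}w(|z|)\,d^2z\Big)_{j,k=1}^n=\prod_{j=1}^n2\pi\int_0^\infty v^{2j-1}w(v)\,dv,
\]
because the matrix is diagonal. Apply this to $w(v)=v^{2\alpha}e^{-nv^{2b}}W(v-r)$ and to $w(v)=v^{2\alpha}e^{-nv^{2b}}$, and take the quotient.
\end{proof}

Let $j_0$ be a large integer, independent of $n$. We write
\begin{equation}\label{split}
\ln\mathcal{E}_n=S_0+S_1,\qquad S_0:=\sum_{j=1}^{j_0}\ln\E\,W(R_j-r),\qquad S_1:=\sum_{j=j_0+1}^n\ln\E\,W(R_j-r).
\end{equation}

\subsection{Useful lemmas}

\begin{lemma}\label{lem:taylor}
Let $\nu:\R\to\R$ satisfy $\int_\R|\nu|\le B$ and $|\nu(y)|\le B|y|^{-K}$ for all $y\ne0$. For $m\in\{1,2,3,4\}$ and $|t|\ge1$,
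\[
\frac1{W(t)}\int_\R W(t+y)\nu(y)\,dy=\sum_{k=0}^{m-1}\binom ak\frac1{t^k}\int_\R y^k\nu(y)\,dy+\bigO\big(B|t|^{-m}\big).
\]
\end{lemma}
\begin{proof}
Consider the difference $W(t+y)/W(t)-\sum_{k<m}\binom ak(y/t)^k$. If $|y|\le|t|/2$, then $W(t+y)/W(t)=(1+y/t)^a$, and the difference is $\bigO(|y/t|^m)$. If $|y|>|t|/2$, it is $\bigO(|y/t|^m+|1+y/t|^a)$. Its integral against $|\nu|$ is therefore at most
\[
C|t|^{-m}\int_\R|y|^m|\nu(y)|\,dy+CB|t|^{1-K}\int_{|z|>1/2}|1+z|^a|z|^{-K}dz .
\]
This is $\bigO(B|t|^{-m})$, since $a>-1$ and $K>\max\{5,a+1\}$.
\end{proof}

Define
\[
h_k:=\frac{g^{(k)}}{g},\qquad A:=\frac{a(a-1)}2,\qquad H:=\int_\R h_3(t)\,dt .
\]

\begin{lemma}\label{lem:g}
On $\R$ we have $g(t)\asymp\br t^a$ and $h_k(t)=\bigO(\br t^{-k})$ for $1\le k\le4$. As $t\to\pm\infty$,
\begin{equation}\label{tails}
L(t)=\frac A{t^2}+\bigO(t^{-4}),\qquad h_1(t)=\frac at+\bigO(|t|^{-3}).
\end{equation}
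Moreover,
\begin{equation}\label{identities}
h_2=a-th_1,\qquad \pv\int h_1(t)\,dt=-u,\qquad \pv\int tL(t)\,dt=\frac{(1-a)u-H}2 .
\end{equation}
\end{lemma}
\begin{proof}
Differentiating $g(t)=\int W(z)\varphi(z-t)dz$ shows that $g$ is smooth and
\[
g^{(k)}(t)=\int_\R W(t+y)\He_k(y)\varphi(y)\,dy .
\]
Since $\He_k$ is orthogonal to all polynomials of lower degree, Lemma \ref{lem:taylor} gives, for $|t|\ge1$,
\[
\frac gW=1+\frac A{t^2}+\bigO(t^{-4}),\qquad\frac{g'}W=\frac at+\bigO(|t|^{-3}),\qquad\frac{g^{(k)}}W=\bigO(|t|^{-k})\quad(1\le k\le4).
\]
As $g$ is positive, all the estimates follow. In particular, the integrals in $C_2$ and $C_3$ converge absolutely (the singularity of $L$ at $0$ is at most logarithmic).

By homogeneity, $\int W(z)\varphi(\lambda z-t)dz=\lambda^{-a-1}g(t)$. Differentiating at $\lambda=1$ gives
\[
\int_\R W(t+y)(y^2+ty)\varphi(y)\,dy=(a+1)g(t),\qquad\text{that is,}\qquad g''+tg'=ag .
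\]
This is the first identity in \eqref{identities}. The second holds because $\int_{-T}^Th_1=-u+L(T)-L(-T)$. For the third, differentiate the equation for $g$ and use $h_2=-tL'$ to get
\[
h_3=(a-1)h_1-th_2=(a-1)h_1+t^2L' .
\]
Integrate over $[-T,T]$. The function $t^2L(t)$ tends to $0$ at $0$ and to $A$ at both $\pm\infty$, so an integration by parts yields $H=(1-a)u-2\,\pv\int tL(t)\,dt$.
\end{proof}

\section{Uniform analysis: the summands of $S_1$}\label{sec:uniform}

Let
\[
\beta:=\alpha+\frac34-\frac b2,\qquad\theta:=\frac{3-2b}6,\qquad x_j:=j+\beta-\frac12,\qquad\mathcal{I}:=[j_0+\beta,\,n+\beta].
\]
The unit intervals centered at $x_{j_0+1},\dots,x_n$ tile $\mathcal{I}$. For $x>0$, define
\begin{equation}\label{variables}
\rho=\rho(x):=\Big(\frac x{bn}\Big)^\kappa,\qquad\delta=\delta(x):=\frac1{2\sqrt{bx}},\qquad t=t(x):=\frac{\rho-r}{\rho\delta}.
\end{equation}
We take $j_0$ large enough that $x\ge1$ and $\delta\le1$ on $\mathcal{I}$. At $x=x_j$, the quantities $\rho$ and $\rho\delta$ approximate the mean and the standard deviation of $R_j$. The shift in $x_j$ is the classical one that removes the first correction in \eqref{gamma ratio}, see \cite[eq.\ 5.11.14]{NIST}. Our approximation and its error are
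\begin{equation}\label{def F}
F(x):=a\ln(\rho\delta)+\ln g(t)+\theta\delta h_3(t),\qquad\Delta(x):=\frac{\delta^2}{\br t^2}+\frac{\delta^3}{\br t}.
\end{equation}

\begin{lemma}\label{lem:uniform}
If $j_0$ is large enough, then uniformly in $n$ and $j>j_0$,
\[
\ln\E\,W(R_j-r)=F(x_j)+\bigO\big(\Delta(x_j)\big).
\]
\end{lemma}
\begin{proof}
Put $x=x_j$ and define $Y$ by $R_j=\rho(1+\delta Y)$. By homogeneity,
\begin{equation}\label{scaling}
\E\,W(R_j-r)=(\rho\delta)^a\,\E\,W(t+Y).
\end{equation}
Since $2j+2\alpha-1=2x+b-\frac32$, the density of $Y$ is proportional to
\[
f(y):=\frac{v^{b-\frac32}}{\sqrt{2\pi}}\exp\Big(-\frac{\psi(v)}{4b^2\delta^2}\Big),\qquad v=1+\delta y,\qquad\psi(v):=v^{2b}-1-2b\ln v,
\]
where $f(y):=0$ if $v\le0$. We claim that, for small $\delta$ and all $y\in\R$,
\begin{equation}\label{density}
f(y)=\varphi(y)\big(1+\theta\delta\,\He_3(y)\big)+\bigO\big(\delta^2\br y^{-K}\big),\qquad\He_3(y)=y^3-3y .
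\end{equation}

Suppose first that $|y|\le\delta^{-1/3}$. We have $\psi(1+w)=2b^2w^2(1-2\theta w+\bigO(w^2))$ as $w\to0$, and $b-\frac32=-3\theta$. Hence
\[
f(y)=\varphi(y)\exp\big(\theta\delta\,\He_3(y)+\bigO(\delta^2\br y^4)\big)=\varphi(y)\big(1+\theta\delta\,\He_3(y)+\bigO(\delta^2\br y^6)\big),
\]
which gives \eqref{density}.

Suppose now that $|y|>\delta^{-1/3}$, and let $\gamma:=\min\{2,2b\}$. The function $\psi$ is positive except at $v=1$. Its behavior at $0$, $1$ and $+\infty$ shows that, for all $v>0$,
\[
|\ln v|\le C(1+\psi(v)),\qquad\psi(v)\ge c\min\{|v-1|^2,|v-1|^\gamma\}.
\]
For small $\delta$ it follows that $f(y)\le Ce^{-\psi(v)/(8b^2\delta^2)}\le Ce^{-c|y|^\gamma}$. So $f$ and $\varphi(1+\theta\delta\,\He_3)$ are both $\bigO(|y|^{-K-6})$. Since $|y|^{-6}<\delta^2$, this proves \eqref{density}.

Integrating \eqref{density} gives $\int f=1+\bigO(\delta^2)$. The density of $Y$ is therefore
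\[
\varphi\,(1+\theta\delta\,\He_3)+\nu,\qquad\text{with}\qquad\nu(y)=\bigO(\delta^2\br y^{-K}),\qquad\int_\R\nu=0,\qquad\int_\R y\nu(y)\,dy=\E\,Y .
\]
Let $s=(j+\alpha)/b$, so that $s+\frac{\kappa-1}2=\frac xb$. By \eqref{gamma ratio},
\[
\E\,R_j=n^{-\kappa}\frac{\Gamma(s+\kappa)}{\Gamma(s)}=n^{-\kappa}\Big(s+\frac{\kappa-1}2\Big)^\kappa\big(1+\bigO(s^{-2})\big)=\rho\big(1+\bigO(\delta^4)\big),
\]
and thus $\E\,Y=\bigO(\delta^3)$. For $|t|\ge1$, Lemma \ref{lem:taylor} with $m=2$ now gives
\[
\int_\R W(t+y)\nu(y)\,dy=W(t)\,\bigO\big(\delta^3|t|^{-1}+\delta^2t^{-2}\big).
\]
For $|t|\le1$, this integral is $\bigO(\delta^2)$ by the pointwise bound on $\nu$. In both cases it is $\bigO(g(t)\Delta(x))$, so
\[
\E\,W(t+Y)=g(t)\big(1+\theta\delta h_3(t)+\bigO(\Delta(x))\big).
\]
For large $j_0$, the last factor is close to $1$ uniformly in $t$. Take logarithms, note that $\delta^2h_3(t)^2=\bigO(\Delta(x))$, and use \eqref{scaling}.
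\end{proof}

\begin{lemma}\label{lem:error}
As $n\to+\infty$, we have $\displaystyle\sum_{j=j_0+1}^n\Delta(x_j)+\int_{\mathcal{I}}\Delta(x)\,dx=\bigO(\eta_n)$.
\end{lemma}
\begin{proof}
Let $X:=bnr^{2b}$, so that $t=\delta^{-1}(1-(X/x)^\kappa)$. If $x\le X/2$, then $|t|\ge c\,\delta^{-1}(n/x)^\kappa$. If $X/2\le x\le n+\beta$, then $\delta\asymp n^{-1/2}$ and $|t|\asymp|x-X|/\sqrt n$; in particular $\delta\le C/\br t$. Hence, on $\mathcal{I}$,
\[
\Delta(x)\le C\Big(\frac{x^{\kappa-2}}{n^\kappa}+\frac1{n+(x-X)^2}\Big).
\]
Whether summed or integrated, the first term contributes $\bigO(n^{-\kappa}+n^{-1}\ln n)$ and the second $\bigO(n^{-1/2})$.
\end{proof}

\section{Large $n$ asymptotics of $S_0$ and $S_1$}\label{sec:sum}

\begin{lemma}\label{lem:S0}
As $n\to+\infty$, we have $S_0=j_0\ln W(-r)+\bigO(n^{-\kappa})$.
\end{lemma}
\begin{proof}
For fixed $j$, the density of $n^\kappa R_j$ does not depend on $n$ and satisfies the assumptions of Lemma \ref{lem:taylor}. That lemma, with $m=1$ and $t=-rn^\kappa$, gives
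\[
\E\,W(R_j-r)=n^{-a\kappa}\,\E\,W(-rn^\kappa+n^\kappa R_j)=W(-r)\big(1+\bigO(n^{-\kappa})\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:midpoint}
As $n\to+\infty$, we have $S_1=\int_{\mathcal{I}}F(x)\,dx+\bigO(\eta_n)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:uniform} and \ref{lem:error}, $S_1=\sum_{j=j_0+1}^nF(x_j)+\bigO(\eta_n)$. Write $F=F_0+F_1$ with $F_1=\theta\delta h_3(t)$. On a unit interval, the error of the midpoint rule is bounded by the integral of the absolute value of the first derivative, and also by that of the second derivative. By Lemma \ref{lem:error}, it is thus enough to show that $F_0''$ and $F_1'$ are $\bigO(\Delta)$.

From \eqref{variables},
\[
\frac{d\delta}{dx}=-2b\delta^3,\qquad\frac{d}{dx}\ln(\rho\delta)=(2-2b)\delta^2,\qquad\frac{dt}{dx}=2\delta-(2-2b)\delta^2t .
\]
With the first identity in \eqref{identities}, this gives $F_0'=2\delta h_1(t)+(2-2b)\delta^2h_2(t)$. For $m\in\{1,2\}$ and $k\in\{1,2,3\}$, we have $h_k'=h_{k+1}-h_1h_k=\bigO(\br t^{-k-1})$, and so
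\[
\frac d{dx}\big(\delta^mh_k(t)\big)=\bigO\big(\delta^{m+1}\br t^{-k-1}+\delta^{m+2}\br t^{-k}\big)=\bigO(\Delta).
\]
Both $F_0'$ and $F_1$ are linear combinations of such terms $\delta^mh_k(t)$.
\end{proof}

It remains to evaluate one explicit integral.

\begin{lemma}\label{lem:integral}
If $j_0$ is large enough, then as $n\to+\infty$,
\[
\int_{\mathcal{I}}F(x)\,dx=C_1n+C_2\sqrt n+C_3-j_0\ln W(-r)+\bigO(\eta_n).
\]
\end{lemma}
\begin{proof}
Let $L_0(t):=L(t)-At^{-2}\chi_{\{|t|>1\}}$, which is $\bigO(t^{-4})$ at infinity by \eqref{tails}. Since $(\rho\delta)^aW(t)=W(\rho-r)$, we have $\int_{\mathcal{I}}F=J_1+J_2+J_3$, where
\[
J_1:=\int_{\mathcal{I}}\ln W(\rho-r)\,dx,\qquad J_2:=A\int_{\mathcal{I}\cap\{|t|>1\}}\frac{dx}{t^2},\qquad J_3:=\int_{\mathcal{I}}\big(L_0(t)+\theta\delta h_3(t)\big)dx .
\]

\emph{The integral $J_1$.} We have $dx=n\,d\mu(\rho)$ and $\rho(n)=r_*$, so the integral of $\ln W(\rho-r)$ over $[0,n]$ equals $C_1n$. The integrand is $\ln W(-r)+\bigO(n^{-\kappa})$ on $[0,j_0+\beta]$, and it is $\ln W(r_*-r)+\bigO(n^{-1})$ between $n$ and $n+\beta$. Therefore
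\begin{equation}\label{J1}
J_1=C_1n-j_0\ln W(-r)+\beta\Big(a\ln\Big(\frac{r_*}r-1\Big)-u\Big)+\bigO(\eta_n).
\end{equation}

\emph{A change of variables.} Let $\xi:=\rho/r$ and $\epsilon:=(2br^b\sqrt n)^{-1}$. Then
\begin{equation}\label{xi}
x=\frac{\xi^{2b}}{4b\epsilon^2},\qquad\delta=\epsilon\,\xi^{-b},\qquad\epsilon t=\xi^{b-1}(\xi-1).
\end{equation}
Fix a small closed interval $V\subset(0,r_*/r)$ around $1$, independent of $n$, which $\xi\mapsto\tau=\xi^{b-1}(\xi-1)$ maps diffeomorphically onto some $[-\tau_0,\tau_0]$. On $V$ we have $\xi=1+\tau+(1-b)\tau^2+\bigO(\tau^3)$, and $\xi^{2b}=1+2b\tau+b\tau^2+\bigO(\tau^3)$ is a smooth function of $\tau$. Hence
\begin{equation}\label{jacobian}
dx=\frac{1+\epsilon t+\bigO(\epsilon^2t^2)}{2\epsilon}\,dt,\qquad\delta=\epsilon\big(1+\bigO(\epsilon|t|)\big),\qquad\text{for }\xi\in V .
\end{equation}
For $\xi\notin V$ we have $|t|=|1-1/\xi|/\delta\ge c/\delta$. We take $j_0$ so large that $c/\delta>1$ on $\mathcal{I}$.

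\emph{The integral $J_2$.} By \eqref{xi},
\[
\frac{dx}{t^2}=\frac{\xi\,d\xi}{2(\xi-1)^2}=\frac12\,d\Lambda(\xi),\qquad\Lambda(\xi):=\ln|\xi-1|-\frac\xi{\xi-1}.
\]
At the endpoints of $\mathcal{I}$, $\Lambda$ takes the values $\bigO(n^{-\kappa})$ and $\Lambda(r_*/r)+\bigO(n^{-1})$. For large $n$, the excluded set $\{|t|\le1\}$ corresponds to an interval $[\xi_-,\xi_+]\subset V$, with $\xi_\pm-1=\pm\epsilon\,\xi_\pm^{1-b}=\pm\epsilon+\bigO(\epsilon^2)$. Thus
\[
\Lambda(\xi_\pm)=\ln\epsilon+(1-b)\ln\xi_\pm\mp\frac{\xi_\pm^b}\epsilon=\ln\epsilon\mp\frac1\epsilon-b+\bigO(\epsilon),
\]
and we obtain
\begin{equation}\label{J2}
J_2=\frac A\epsilon+\frac A2\Big(\ln\Big(\frac{r_*}r-1\Big)-\frac{r_*}{r_*-r}\Big)+\bigO(\eta_n).
\end{equation}

\emph{The integral $J_3$.} For $\xi\notin V$, the integrand is $\bigO(t^{-4}+\delta|t|^{-3})=\bigO(\delta^2t^{-2})=\bigO(\Delta)$. By Lemma \ref{lem:error}, this part contributes $\bigO(\eta_n)$. By \eqref{jacobian}, the part $\xi\in V$ equals
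\[
\int_{-\tau_0/\epsilon}^{\tau_0/\epsilon}\Big(\frac{L_0(t)}{2\epsilon}+\frac{tL_0(t)+\theta h_3(t)}2\Big)dt+\bigO\Big(\epsilon\int_\R\big(t^2|L_0(t)|+|th_3(t)|\big)dt\Big).
\]
The last integral is finite, and extending the first one to $\R$ costs $\bigO(\epsilon^2)$. Now $\int L_0=\int L-2A$ and $\int tL_0=\pv\int tL$. Using \eqref{identities} and $\frac\theta2=\frac14-\frac b6$, we get
\begin{equation}\label{J3}
J_3=C_2\sqrt n-\frac A\epsilon+\frac{(1-a)u}4-\frac b6H+\bigO(\eta_n).
\end{equation}

Add \eqref{J1}, \eqref{J2} and \eqref{J3}. The terms $A/\epsilon$ cancel, and the coefficient of $a\ln(\frac{r_*}r-1)-u$ is $\beta+\frac{a-1}4=\frac{2+a-2b+4\alpha}4$. This is the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:BC}}\label{sec:proof}

Theorem \ref{thm:main} follows by substituting Lemmas \ref{lem:S0}, \ref{lem:midpoint} and \ref{lem:integral} in \eqref{split}.\qed

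\medskip For Corollary \ref{cor:BC}, let $a\in\mathbb{N}$. We only have to rewrite the constants, and for $C_1$ there is nothing to do. We first express $\mathcal{G}_0$ and $\mathcal{G}_1$ through $g$; for the link between $g$ and the associated Hermite polynomials, see also the appendix of \cite{Noda}.

\begin{lemma}\label{lem:hermite}
With $t=\sqrt2\,y$,
\[
\mathcal{G}_0(y)=g(t),\qquad\mathcal{G}_1(y)=a\big(\tfrac12+b\big)\big(tg(t)+g'(t)\big)-b(3a-1)g'(t)+\tfrac{5b}3g'''(t).
\]
\end{lemma}
\begin{proof}
Let $x=-t$ and $\Phi(x):=\int_{-\infty}^x\varphi=\frac12\mathrm{erfc}(y)$. For $k\in\mathbb{N}$, consider
\[
P_k(x):=\int_\R(x-z)^k\varphi(z)\,dz,\qquad Q_k(x):=\int_{-\infty}^x(x-z)^k\varphi(z)\,dz .
\]
Both sequences satisfy $f_k'=kf_{k-1}$ for $k\ge1$. Integrating by parts with $z\varphi=-\varphi'$, both also satisfy $f_{k+1}=xf_k+f_k'$ for $k\ge0$. So they solve the recurrence \eqref{recurrence}, and the initial values $P_0=1$, $P_1=x$, $Q_0=\Phi$, $Q_1=x\Phi+\varphi$ give
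\[
P_k=p_{0,k},\qquad Q_k=p_{0,k}\Phi+q_{0,k}\varphi .
\]
By \eqref{def g}, $g(-x)=(-1)^aP_a(x)+(e^u-(-1)^a)Q_a(x)$, which is $\mathcal{G}_0(y)$.

Next, let $\mathcal{T}:=-a(\frac12+b)(x+\partial_x)+b(3a-1)\partial_x-\frac{5b}3\partial_x^3$. The same relations give
\[
\mathcal{T}P_a=p_{1,a},\qquad\mathcal{T}Q_a=p_{1,a}\Phi+q_{1,a}\varphi .
\]
Indeed, for $a\le2$ the special values of the brackets, listed after \eqref{def p1}, are exactly those given by $Q_0'=\varphi$, $Q_0'''=(x^2-1)\varphi$, $Q_1'''=-x\varphi$ and $Q_2'''=2\varphi$. Hence $\mathcal{G}_1(y)=\mathcal{T}[g(-x)]$, which is the second formula.
\end{proof}

Lemma \ref{lem:hermite} shows that $\mathcal{G}_0>0$ and that $\ln\mathcal{G}_0(y)-a\ln(\sqrt2|y|)-u\chi_{(-\infty,0)}(y)=L(t)$. This gives the formula for $C_2$. In the variable $t$, the integral in the formula for $C_3$ in Corollary \ref{cor:BC} becomes
\[
\int_\R\bigg\{\Big(\frac a4+\frac b2-ab\Big)h_1(t)+\frac{5b}6h_3(t)+2b\,tL(t)+\frac{(2ab-a^2)t}{4(2+t^2)}\bigg\}dt .
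\]
By \eqref{tails}, the terms of order $1/t$ cancel and the integrand is $\bigO(|t|^{-3})$ at infinity. We may therefore integrate term by term in the principal value sense. The last term is odd, so by \eqref{identities} the integral equals
\[
-\Big(\frac a4+\frac b2-ab\Big)u+\frac{5b}6H+b\big((1-a)u-H\big)=\frac{2b-a}4\,u-\frac b6H .
\]
Adding the three remaining terms of that formula gives the constant $C_3$ of Theorem \ref{thm:main}. This proves Corollary \ref{cor:BC}.\qed

\end{document}
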